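\documentclass[reqno]{amsart}

\usepackage{a4wide}
\usepackage{amsmath,amssymb,mathtools}
\usepackage[colorlinks,citecolor=green,linkcolor=red]{hyperref}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\X}{{\rm X}}
\newcommand{\Y}{{\rm Y}}
\newcommand{\sfd}{{\sf d}}
\newcommand{\mm}{\mathfrak m}
\renewcommand{\d}{{\mathrm d}}
\newcommand{\1}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\limi}{\varliminf}
\newcommand{\lims}{\varlimsup}
\newcommand{\LIP}{{\rm LIP}}
\newcommand{\lip}{{\rm lip}}
\newcommand{\loc}{{\rm loc}}
\newcommand{\BV}{{\rm BV}}
\newcommand{\diam}{{\rm diam}}
\newcommand{\dist}{{\rm dist}}
\newcommand{\Ent}{{\rm Ent}}
\newcommand{\CD}{{\sf CD}}
\renewcommand{\P}{{\sf P}}
\newcommand{\fr}{\penalty-20\null\hfill\(\blacksquare\)}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
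\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title[Indecomposable sets in arbitrary metric measure spaces]
{Indecomposable sets of finite perimeter in arbitrary metric measure spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We characterise the metric measure spaces in which every set of finite perimeter decomposes into indecomposable sets. In any space, such a set splits uniquely into countably many indecomposable components and a diffuse part. The diffuse part is always negligible if and only if every compact set of finite perimeter and positive measure has a connected component of positive measure. We deduce that the decomposition theorem holds in \(\CD(K,\infty)\) spaces and that, under a weak \((1,1)\)-Poincar\'e inequality, doubling can be replaced by a volume bound of optimal order, which follows from finite Hausdorff dimension. The Poincar\'e inequality alone does not suffice, even in its strong form. We also identify the extreme points of the unit ball of BV, with no assumption on the space.
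\end{abstract}
\maketitle
\tableofcontents

\section*{Introduction}
A set of finite perimeter \(E\) is \emph{indecomposable} if no partition of \(E\) into two sets \(F,G\) of positive measure satisfies \(\P(E)=\P(F)+\P(G)\). In \(\R^n\), every set of finite perimeter has a unique countable partition into indecomposable sets whose perimeters add up to its own; see L.~Ambrosio, V.~Caselles, S.~Masnou and J.-M.~Morel \cite{ACMM}. The perimeter makes sense on any metric measure space \cite{Mir,ADM}, and we say that a space has the \emph{decomposition property} if the same statement is true there.

P.~Bonicatto, E.~Pasqualetto and T.~Rajala \cite[Theorem 2.14]{BPR} established the decomposition property for \emph{PI spaces} (doubling spaces with a weak \((1,1)\)-Poincar\'e inequality) under a further condition called isotropicity. They also showed that a \((1,p)\)-Poincar\'e inequality with \(p>1\) is not enough \cite[Example 2.16]{BPR}. Isotropicity was then removed by P.~Lahti \cite{Lah}. As far as we know, Lahti's theorem is the most general one available. The recent works on fine connectedness \cite{BLP1} and on the decomposition of BV functions \cite{BLP2} are set in subclasses of PI spaces. The purpose of this paper is to replace the PI assumption by a condition that is both necessary and sufficient.
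\medskip

We first show that, in an arbitrary space, a set of finite perimeter is uniquely the union of its maximal indecomposable subsets and of a \emph{diffuse} part, which has no indecomposable subset of positive measure (Theorem \ref{thm:structure}). Our main result (Theorem \ref{thm:main}) tells when the diffuse part disappears:
\begin{quote}\emph{A metric measure space has the decomposition property if and only if every compact set of finite perimeter and positive measure has a connected component of positive measure.}\end{quote}
The main step is to turn a diffuse set into a compact set with negligible components, at an arbitrarily small cost in measure and in perimeter (Theorem \ref{thm:dust}).

In Section \ref{s:positive} we verify this criterion beyond the doubling setting. It holds in all \(\CD(K,\infty)\) spaces (Theorem \ref{thm:CD}). It also holds under a weak \((1,1)\)-Poincar\'e inequality with dilation \(\lambda\), provided that
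\begin{equation}\label{eq:theta}
\vartheta(x)\coloneqq\limi_{r\searrow0}\frac{\log\big(1/\mm(B_r(x))\big)}{\log^2(1/r)}
\end{equation}
is less than \(1/(2\log(2\lambda))\) almost everywhere (Theorem \ref{thm:poincare}). In particular, doubling can be replaced by finiteness of the Hausdorff dimension, in which case \(\vartheta=0\) almost everywhere.

It is natural to ask whether the Poincar\'e inequality suffices by itself. We prove in Section \ref{s:negative} that it does not. For every \(\lambda>1\) we construct a compact geodesic counterexample with \(\vartheta\equiv1/(2\log\lambda)\) (Theorem \ref{thm:torus}). Thus the order \(\log^2(1/r)\) in \eqref{eq:theta} is optimal, and the constant is asymptotically optimal as \(\lambda\to\infty\). We do not determine the exact constant for a fixed \(\lambda\). A second construction gives a counterexample with \(\lambda=1\) (Theorem \ref{thm:gauss}).

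Section \ref{s:extreme} concerns the extreme points of the set of BV functions that have total variation at most one and vanish outside a given set. In \(\R^n\) they were found by W.~H.~Fleming \cite{Fle}. In \cite[Section 3]{BPR} they are characterised for isotropic PI spaces, under further assumptions on the space and on the compact set containing the supports. Theorem \ref{thm:extreme} describes them for every space and every Borel set.

Several ideas come from earlier work. The use of the atoms of a \(\sigma\)-algebra in Theorem \ref{thm:structure} follows \cite[Section 4]{BPR}, which builds on B.~Kirchheim \cite{Kir}. Lemmas \ref{lem:strict} and \ref{lem:heredity} are versions of results in \cite[Section 3]{Lah}. That geodesic PI spaces satisfy our topological condition follows from \cite[Proposition 4.1]{LahF}. Theorems \ref{thm:structure} and \ref{thm:extreme} have classical analogues for submodular functions on finite sets; see \cite{Cun,Bach}. The example with \(\lambda=1\) exploits the failure of the density theorem for Gaussian measures, discovered by D.~Preiss \cite{Pre}; see also \cite{PRT}.

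\section{Preliminaries}
Throughout, a \emph{metric measure space} \((\X,\sfd,\mm)\) is a complete separable metric space with a Borel measure \(\mm\neq0\) that is finite on bounded sets. Balls are open, and sets whose perimeter we consider are Borel. Convergence in \(L^1_\loc(\mm)\) means \(L^1\)-convergence on every ball. For \(f\) in the space \(\LIP_\loc(\X)\) of locally Lipschitz functions we put
\[
\lip(f)(x)\coloneqq\lims_{y\to x}\frac{|f(y)-f(x)|}{\sfd(y,x)},
\]
with value \(0\) at isolated points. The mean of \(f\) on a set \(B\) is denoted by \(f_B\).

\subsection{Functions of bounded variation}
\begin{definition}[Total variation and perimeter]
For \(f\in L^1_\loc(\mm)\) we set
\[
|Df|(\X)\coloneqq\inf\Big\{\limi_{n\to\infty}\int\lip(f_n)\,\d\mm\;\Big|\;f_n\in\LIP_\loc(\X),\ f_n\to f\text{ in }L^1_\loc(\mm)\Big\}.
\]
The space \(\BV(\X)\) consists of all \(f\in L^1(\mm)\) with \(|Df|(\X)<\infty\). The \emph{perimeter} of a set \(E\) is \(\P(E)\coloneqq|D\1_E|(\X)\).
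\end{definition}
The total variation is subadditive, absolutely homogeneous, invariant under addition of constants, and lower semicontinuous in \(L^1_\loc(\mm)\). We recall the proof of the next formula from \cite{Mir}, since we need it without assumptions on the space.
\begin{proposition}[Coarea formula]
For every \(f\in L^1_\loc(\mm)\) we have
\begin{equation}\label{eq:coarea}
|Df|(\X)=\int_\R\P(\{f>t\})\,\d t.
\end{equation}
\end{proposition}
\begin{proof}
Suppose first that \(f\in\LIP_\loc(\X)\). As \(h\searrow0\), the functions \(\big((f-t)^+/h\big)\wedge1\) converge to \(\1_{\{f>t\}}\), and their local Lipschitz constants are at most \(h^{-1}\lip(f)\1_{\{t\le f\le t+h\}}\). Fatou's lemma and Fubini's theorem give \(\int\P(\{f>t\})\,\d t\le\int\lip(f)\,\d\mm\). For general \(f\), the inequality \(\ge\) in \eqref{eq:coarea} follows by approximation, lower semicontinuity and Fatou's lemma.

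Conversely, for \(h>0\) and \(a\in(0,1)\) the function \(h\lceil f/h-a\rceil\) differs from \(f\) by at most \(h\), and its total variation is at most \(h\sum_{k\in\mathbb Z}\P(\{f>(k+a)h\})\). For some \(a\), this sum does not exceed the integral in \eqref{eq:coarea}. Now let \(h\searrow0\).
\end{proof}

\subsection{Sets of finite perimeter}
We have \(\P(E)=\P(E^c)\), and \eqref{eq:coarea} applied to \(\1_E+\1_F\) gives \emph{submodularity}:
\begin{equation}\label{eq:submod}
\P(E\cup F)+\P(E\cap F)\le\P(E)+\P(F).
\end{equation}
Hence also \(\P(E\setminus F)\le\P(E)+\P(F)\), and \(\P\) is countably subadditive by lower semicontinuity. Applying \eqref{eq:coarea} to truncated distance functions, we see that \(\P(B_r(x))<\infty\) for a.e.\ \(r>0\).

Every set \(E\) of finite perimeter has an \emph{optimal sequence}, namely locally Lipschitz functions \(f_n\colon\X\to[0,1]\) with \(f_n\to\1_E\) in \(L^1_\loc(\mm)\) and \(\int\lip(f_n)\,\d\mm\to\P(E)\). If \(\varphi\colon\X\to[0,1]\) is Lipschitz, has bounded support, and is constant near each point of \(E\), then
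\begin{equation}\label{eq:cutoff}
\lip(\varphi f_n)\le\varphi\,\lip(f_n)+f_n\,\lip(\varphi),\qquad\int f_n\,\lip(\varphi)\,\d\mm\to0.
\end{equation}
We say that \(M_j\to M\) \emph{strictly} if \(\mm(M_j\Delta M)\to0\) and \(\P(M_j)\to\P(M)<\infty\). This notion is preserved by taking complements.
\begin{lemma}\label{lem:strict}
If \(M_j\to M\) and \(N_j\to N\) strictly, and \(M\subset N\), then \(M_j\cap N_j\to M\) strictly.
\end{lemma}
\begin{proof}
The intersections converge in measure to \(M\), and the unions to \(N\). By \eqref{eq:submod} and lower semicontinuity,
\[
\P(M)\le\limi_j\P(M_j\cap N_j)\le\lims_j\P(M_j\cap N_j)\le\P(M)+\P(N)-\limi_j\P(M_j\cup N_j)\le\P(M).\qedhere
\]
\end{proof}
\begin{lemma}\label{lem:closed}
Let \(A\) be a bounded set of finite perimeter and let \(\rho>0\). Then there are closed sets \(C_j\) and open sets \(O_j\supset C_j\) such that \(C_j\to A\) and \(O_j\to A\) strictly, and each \(O_j\) is covered by finitely many balls of radius \(\rho\).
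\end{lemma}
\begin{proof}
By \eqref{eq:cutoff}, there is an optimal sequence \((f_j)\) for \(A\) supported in a fixed bounded set \(S\). Take a dense sequence \((x_i)\) and put
\[
U_l\coloneqq\bigcup_{i\le l}B_{\rho/2}(x_i),\qquad\psi_l\coloneqq\big(1-2\,\dist(\cdot,U_l)/\rho\big)^+.
\]
As \(l\to\infty\) we have \(\psi_lf_j\to f_j\) in \(L^1(\mm)\) and \(\int f_j\lip(\psi_l)\,\d\mm\le2\mm(S\setminus U_l)/\rho\to0\). Replacing \(f_j\) by \(\psi_{l(j)}f_j\) with \(l(j)\) large, we may assume that each set \(\{f_j>0\}\) is covered by finitely many balls of radius \(\rho\).

Let \(p_j(t)\coloneqq\P(\{f_j>t\})\). For \(t\in(0,1)\) we have \(\limi_jp_j(t)\ge\P(A)\), while \(\lims_j\int_0^1p_j\le\P(A)\) by \eqref{eq:coarea}. Fatou's lemma on \((0,1)\setminus J\) gives \(\lims_j\int_Jp_j\le|J|\,\P(A)\) for every interval \(J\subset(0,1)\). So we can choose \(s_j\in(\frac15,\frac25)\) and \(t_j\in(\frac35,\frac45)\) such that \(\mm(\{f_j=t_j\})=0\) and both \(\lims_jp_j(s_j)\) and \(\lims_jp_j(t_j)\) are at most \(\P(A)\). Set \(C_j\coloneqq\{f_j\ge t_j\}\) and \(O_j\coloneqq\{f_j>s_j\}\). Each of these differs from \(A\) by a set of measure at most \(5\|f_j-\1_A\|_{L^1}\), and lower semicontinuity concludes the proof.
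\end{proof}

\section{Decomposability of a set of finite perimeter}
In this section \((\X,\sfd,\mm)\) is an arbitrary metric measure space. We first isolate the diffuse part of a set, and then describe the spaces in which it is always negligible.

\subsection{Decomposition theorem with a diffuse part}
\begin{definition}[Indecomposable and diffuse sets]
For a set \(E\) of finite perimeter, let
\[
\Xi(E)\coloneqq\big\{F\subset E\text{ Borel}\;\big|\;\P(F)+\P(E\setminus F)=\P(E)\big\}.
\]
We call \(E\) \emph{indecomposable} if every \(F\in\Xi(E)\) satisfies \(\mm(F)=0\) or \(\mm(E\setminus F)=0\). We call \(E\) \emph{diffuse} if it has no indecomposable subset of positive measure.
\end{definition}
\begin{lemma}\label{lem:heredity}
Let \(A,B\) be disjoint sets of finite perimeter with \(\P(A\cup B)=\P(A)+\P(B)\). Then \(\P(A'\cup B')=\P(A')+\P(B')\) for all sets \(A'\subset A\) and \(B'\subset B\) of finite perimeter.
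\end{lemma}
\begin{proof}
Put \(\delta(A,B)\coloneqq\P(A)+\P(B)-\P(A\cup B)\). Inequality \eqref{eq:submod} for \(A\) and \(A'\cup B\) reads \(\delta(A',B)\le\delta(A,B)\). In the same way, \(0\le\delta(A',B')\le\delta(A',B)\).
\end{proof}
In particular, an indecomposable subset of \(E\) lies, up to a null set, either in \(F\) or in \(E\setminus F\), for each \(F\in\Xi(E)\).
\begin{lemma}\label{lem:sigma}
Let \(E\) have finite perimeter. Then:
\begin{itemize}
\item[\(\rm i)\)] \(\Xi(E)\) is a \(\sigma\)-algebra on \(E\), and \(\P\) is countably additive on it.
\item[\(\rm ii)\)] If \(G\in\Xi(E)\), then \(\Xi(G)=\{F\in\Xi(E)\,|\,F\subset G\}\).
\end{itemize}
\end{lemma}
\begin{proof}
i) Write \(q(F)\coloneqq\P(F)+\P(E\setminus F)\) for \(F\subset E\). Then \(q\ge\P(E)\), and \(\Xi(E)\) is the family where equality holds. It contains \(E\) and is closed under complements in \(E\). It is closed under finite unions because \(q\) is submodular, and under increasing unions because \(q\) is lower semicontinuous. Lemma \ref{lem:heredity} shows that \(\P\) is finitely additive on \(\Xi(E)\). Being also non-negative and countably subadditive, it is countably additive.

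ii) The inclusion \(\supset\) follows from additivity. If \(F\in\Xi(G)\), then
\[
q(F)\le\P(F)+\P(G\setminus F)+\P(E\setminus G)=\P(E).\qedhere
\]
\end{proof}
\begin{theorem}[Decomposition theorem]\label{thm:structure}
Every set \(E\) of finite perimeter has an at most countable partition \(\{E_0\}\cup\{E_i\}_{i\in I}\) such that \(E_0\) is diffuse, the sets \(E_i\), \(i\in I\), are indecomposable and have positive measure, and
\[
\P(E)=\P(E_0)+\sum_{i\in I}\P(E_i).
\]
This partition is unique up to null sets. Every indecomposable subset of \(E\) of positive measure is contained, up to a null set, in exactly one \(E_i\), \(i\in I\).
\end{theorem}
\begin{proof}
Choose a finite measure \(\tilde\mm\) having the same null sets as \(\mm\). The finite measure space \((E,\Xi(E),\tilde\mm)\) splits into at most countably many atoms \(E_i\) and an atomless part \(E_0\), uniquely up to null sets. By Lemma \ref{lem:sigma}, the perimeters add up, and the atoms are exactly the indecomposable members of \(\Xi(E)\) of positive measure.

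Let \(A\subset E\) be indecomposable with \(\mm(A)>0\). By Lemma \ref{lem:heredity}, \(A\) is essentially contained in one member of any countable partition of \(E\) into elements of \(\Xi(E)\). The atomless part \(E_0\) can be partitioned into finitely many elements of \(\Xi(E)\) of \(\tilde\mm\)-measure less than \(\tilde\mm(A)\). Thus \(A\) is essentially contained in some \(E_i\), \(i\in I\), and \(E_0\) is diffuse.

Given another partition as in the statement, countable subadditivity shows that all its members belong to \(\Xi(E)\). The indecomposable ones are atoms, and the diffuse one contains no atom. This gives uniqueness.
\end{proof}
We call the sets \(E_i\), \(i\in I\), the \emph{essential connected components} of \(E\), and \(E_0\) its \emph{diffuse part}. The space has the \emph{decomposition property} if \(\mm(E_0)=0\) for every \(E\) of finite perimeter. This is precisely the conclusion of \cite[Theorem 2.14]{BPR} and of \cite[Theorem 1.1]{Lah}.

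\subsection{A topological criterion}
\begin{definition}[Dust set]
A \emph{dust set} is a compact set of finite perimeter all of whose connected components are \(\mm\)-negligible.
\end{definition}
\begin{lemma}\label{lem:pieces}
Let \(K\) be a dust set and \(\eps>0\). Then \(K\) is the disjoint union of compact sets \(K_1,\ldots,K_N\) with \(\mm(K_i)<\eps\), and there are Lipschitz functions \(\varphi_i\colon\X\to[0,1]\), with bounded and pairwise disjoint supports, such that \(\varphi_i=1\) near \(K_i\). Moreover, \(\P(K)=\sum_i\P(K_i)\), and \(K\) is diffuse.
\end{lemma}
\begin{proof}
A connected component of a compact metric space is the intersection of the clopen sets containing it. By compactness and outer regularity, each component of \(K\) therefore has a relatively clopen neighbourhood of measure less than \(\eps\). We obtain the sets \(K_i\) by taking a finite subcover and making it disjoint. They are at positive distance from each other, so the functions \(\varphi_i\) exist.

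If \((f_n)\) is optimal for \(K\), then \(\varphi_if_n\to\1_{K_i}\) in \(L^1(\mm)\), and \eqref{eq:cutoff} yields \(\sum_i\P(K_i)\le\P(K)\). Equality follows by subadditivity, so \(K_i\in\Xi(K)\). By Lemma \ref{lem:heredity}, every indecomposable subset of \(K\) has measure less than \(\eps\), and \(\eps\) is arbitrary.
\end{proof}
\begin{theorem}[Approximation of diffuse sets]\label{thm:dust}
Let \(E\) be a bounded diffuse set and \(\eps>0\). Then there is a dust set \(K\) such that
\[
\mm(K\setminus E)=0,\qquad\mm(E\setminus K)\le\eps,\qquad\P(K)\le\P(E)+\eps.
\]
\end{theorem}
\begin{proof}
By lower semicontinuity, we can choose a decreasing sequence of numbers \(\eta_n\in(0,2^{-n-1}\eps)\), \(n\ge1\), such that
\begin{equation}\label{eq:eta}
\mm(M\Delta E)\le2\eta_n\quad\Longrightarrow\quad\P(M)\ge\P(E)-2^{-n-1}\eps.
\end{equation}
\textsc{Separation.} Fix \(n\). Since \(\Xi(E)\) has no atoms, there is a partition \(A_1,\ldots,A_k\) of \(E\) with \(\mm(A_i)<1/n\) and \(\sum_i\P(A_i)=\P(E)\). Let \(C^i_j\subset O^i_j\) be given by Lemma \ref{lem:closed} for \(A_i\) and \(\rho=1/n\). The sets
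\[
H^i_j\coloneqq C^i_j\setminus\bigcup_{l\ne i}O^l_j,\qquad i=1,\ldots,k,
\]
are closed and pairwise disjoint. Since \(A_i\subset A_l^c\) for \(l\ne i\), repeated use of Lemma \ref{lem:strict} shows that \(H^i_j\to A_i\) strictly as \(j\to\infty\). For \(j\) large, the set \(L_n\coloneqq\bigcup_iH^i_j\) thus has the following properties:
\begin{itemize}
\item[\(\rm a)\)] It is a finite disjoint union of closed sets of measure less than \(1/n\).
\item[\(\rm b)\)] It is covered by finitely many balls of radius \(1/n\).
\item[\(\rm c)\)] \(\mm(L_n\Delta E)\le\eta_n\) and \(\P(L_n)\le\P(E)+\eta_n\).
\end{itemize}
\textsc{Intersection.} Put \(M_n\coloneqq L_1\cap\ldots\cap L_n\) and \(K\coloneqq\bigcap_nL_n\). We have
\[
(M_n\cup L_{n+1})\Delta E\subset(L_n\setminus E)\cup(L_{n+1}\Delta E),
\]
and the latter set has measure at most \(2\eta_n\). By \eqref{eq:submod}, \eqref{eq:eta} and c),
\[
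\P(M_{n+1})\le\P(M_n)+\P(L_{n+1})-\P(M_n\cup L_{n+1})\le\P(M_n)+\eta_{n+1}+2^{-n-1}\eps.
\]
Hence \(\P(M_n)\le\P(E)+\eps\) for all \(n\), and lower semicontinuity gives the same bound for \(\P(K)\). The two measure estimates follow from c). The set \(K\) is closed and, by b), totally bounded, so it is compact. By a), each of its connected components has measure less than \(1/n\) for every \(n\).
\end{proof}
\begin{theorem}[Characterisation of the decomposition property]\label{thm:main}
For a metric measure space \((\X,\sfd,\mm)\) the following are equivalent:
\begin{itemize}
\item[\(\rm i)\)] The space has the decomposition property.
\item[\(\rm ii)\)] Every compact set of finite perimeter and positive measure has a connected component of positive measure. In other words, every dust set is negligible.
\end{itemize}
\end{theorem}
\begin{proof}
A dust set equals its diffuse part by Lemma \ref{lem:pieces}, so i) implies ii). If i) fails, there is a diffuse set \(E\) with \(\mm(E)>0\). Choose a ball \(B\) of finite perimeter with \(\mm(E\cap B)>0\). Then \(E\cap B\) is bounded and diffuse, and Theorem \ref{thm:dust} provides a dust set of positive measure.
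\end{proof}
\begin{remark}{\rm
Condition ii) involves only the topology, the null sets and the class of sets of finite perimeter. Consequently, the decomposition property is invariant under bi-Lipschitz changes of the distance, and under multiplication of the measure by a density bounded away from \(0\) and \(\infty\).
\fr}\end{remark}

\section{Spaces with the decomposition property}\label{s:positive}
We now rule out dust sets of positive measure in two classes of spaces that need not be doubling.

\subsection{Poincar\'e inequality without doubling}
Only a pointwise form of the Poincar\'e inequality will be needed.
\begin{definition}[Poincar\'e inequality at a point]
The \emph{Poincar\'e inequality holds at \(x\in{\rm spt}(\mm)\) with dilation \(\lambda\ge1\)} if there are \(C,r_0>0\) such that
\begin{equation}\label{eq:PI}
\int_{B_r(x)}|f-f_{B_r(x)}|\,\d\mm\le Cr\int_{B_{\lambda r}(x)}\lip(f)\,\d\mm\quad\text{for all }r<r_0\text{ and }f\in\LIP_\loc(\X).
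\end{equation}
\end{definition}
The usual \emph{weak \((1,1)\)-Poincar\'e inequality} asks for \eqref{eq:PI} on all balls, with fixed \(C\) and \(\lambda\), and with any upper gradient of \(f\) in place of \(\lip(f)\). It is called \emph{strong} if \(\lambda=1\).
\begin{lemma}\label{lem:cover}
Let \(\mu\) be a finite Borel measure and let \((\rho_j)\) be positive numbers. Let \(\nu\) be a non-negative function on balls such that \(\sum_i\nu(B_i)\le M<\infty\) for every disjoint family of balls. Then for \(\mu\)-a.e.\ \(x\) we have
\[
\nu(B_{\rho_j}(x))\le j^2\mu(B_{2\rho_j}(x))\quad\text{for all large }j.
\]
\end{lemma}
\begin{proof}
Let \(A_j\) be the set where the inequality fails. Take a maximal subset \(\{x_i\}\) of \(A_j\) with mutual distances at least \(2\rho_j\); it is at most countable. The balls \(B_{\rho_j}(x_i)\) are disjoint and the balls \(B_{2\rho_j}(x_i)\) cover \(A_j\). So \(A_j\) has outer \(\mu\)-measure at most \(M/j^2\), and the Borel--Cantelli lemma applies.
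\end{proof}
\begin{theorem}[Decomposition under a Poincar\'e inequality]\label{thm:poincare}
Suppose that for \(\mm\)-a.e.\ \(x\) there is \(\lambda=\lambda(x)\ge1\) such that the Poincar\'e inequality holds at \(x\) with dilation \(\lambda\), and the quantity in \eqref{eq:theta} satisfies
\[
\vartheta(x)<\frac1{2\log(2\lambda)}.
\]
Then \((\X,\sfd,\mm)\) has the decomposition property.
\end{theorem}
\begin{proof}
Let \(K\) be a dust set with optimal sequence \((f_n)\). For every ball \(B\) put \(\nu(B)\coloneqq\limi_n\int_B\lip(f_n)\,\d\mm\). Then \(\nu\) satisfies the assumption of Lemma \ref{lem:cover} with \(M=\P(K)\). Let \(\mu\) be the restriction of \(\mm\) to \(K\).

Suppose that \eqref{eq:PI} holds at \(x\), and let \(B=B_r(x)\) with \(r<r_0\). Take \(K_i,\varphi_i\) from Lemma \ref{lem:pieces} with \(\eps=\mm(B)/2\). Then
\[
\int_B|\1_{K_i}-(\1_{K_i})_B|\,\d\mm=\frac{2\,\mm(B\cap K_i)\,\mm(B\setminus K_i)}{\mm(B)}\ge\mm(B\cap K_i).
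\]
Apply \eqref{eq:PI} to \(\varphi_if_n\), sum over \(i\), and let \(n\to\infty\). By \eqref{eq:cutoff} and \(\sum_i\varphi_i\le1\), we obtain
\begin{equation}\label{eq:mu_nu}
\mu(B_r(x))\le Cr\,\nu(B_{\lambda r}(x))\quad\text{for all }r<r_0.
\end{equation}

Fix a rational \(\lambda\ge1\). Put \(\Lambda\coloneqq2\lambda\), \(r_j\coloneqq\Lambda^{-j}\) and \(\rho_j\coloneqq\lambda r_j\), so that \(2\rho_j=r_{j-1}\). We apply Lemma \ref{lem:cover} to \(\nu\), and also to the restriction of \(\mm\) to the \(1\)-neighbourhood of \(K\). For \(\mu\)-a.e.\ \(x\) at which the Poincar\'e inequality holds with dilation \(\lambda\), this and \eqref{eq:mu_nu} give, for all large \(j\),
\[
\mu(B_{r_j}(x))\le Cj^2\Lambda^{-j}\mu(B_{r_{j-1}}(x)),\qquad\mm(B_{r_j}(x))\le j^2\mu(B_{r_{j-1}}(x)).
\]
Iterating the first inequality and then using the second, we find
\[
\log\frac1{\mm(B_{r_j}(x))}\ge\frac{j^2}2\log\Lambda-O(j\log j).
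\]
Since \(\log(1/r)\le(j+1)\log\Lambda\) for \(r\in(r_{j+1},r_j]\), it follows that \(\vartheta(x)\ge1/(2\log\Lambda)\).

On the other hand, by slightly increasing \(\lambda(x)\), we may assume that it is rational in the hypothesis of the theorem. Hence \(\mm(K)=0\), and Theorem \ref{thm:main} applies.
\end{proof}
\begin{corollary}\label{cor:dimension}
Suppose that the Poincar\'e inequality holds at \(\mm\)-a.e.\ point, with some dilation, and that \(\mm\) is concentrated on a countable union of sets of finite Hausdorff dimension. Then \((\X,\sfd,\mm)\) has the decomposition property.
\end{corollary}
\begin{proof}
Let \(A\) have zero \(s\)-dimensional Hausdorff measure, where \(s>0\), and let
\[
A_j\coloneqq\big\{x\in A\;\big|\;\mm(B_r(x))\le r^s\text{ for all }r<1/j\big\}.
\]
A set of diameter \(\delta<1/(2j)\) that meets \(A_j\) has outer measure at most \((2\delta)^s\). Hence \(A_j\) is negligible. So at a.e.\ \(x\in A\) we have \(\mm(B_r(x))>r^s\) for arbitrarily small \(r\), which gives \(\vartheta(x)=0\).
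\end{proof}
Doubling spaces have finite Hausdorff dimension, so Corollary \ref{cor:dimension} contains the decomposition theorems of \cite{BPR} and \cite{Lah}.

\subsection{Spaces with Ricci curvature bounded below}
Let \(\kappa\in\R\) and write \(\Ent(\rho\mm)\coloneqq\int\rho\log\rho\,\d\mm\). In a \(\CD(\kappa,\infty)\) space \cite{LV,Stu}, any two boundedly supported probability measures \(\mu_0,\mu_1\) of finite entropy are joined by a \(W_2\)-geodesic \((\mu_t)\) with
\begin{equation}\label{eq:CD}
\Ent(\mu_t)\le(1-t)\Ent(\mu_0)+t\,\Ent(\mu_1)-\frac\kappa2t(1-t)W_2^2(\mu_0,\mu_1).
\end{equation}
Denote by \(A^r\) the open \(r\)-neighbourhood of \(A\), and let \(\mathcal M(A)\coloneqq\limi_{r\searrow0}(\mm(A^r)-\mm(A))/r\). We use two known facts, valid in every metric measure space. First, a bounded set of finite perimeter has an optimal sequence of globally Lipschitz functions; see \cite[Theorem 4.5.3]{DiM} and \cite[Remark 3.5]{ADG}. Second, by \cite[Lemma 3.2]{ADG}, every Lipschitz function \(f\ge0\) with bounded support satisfies
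\begin{equation}\label{eq:mink}
\int_0^\infty\mathcal M(\{f\ge t\})\,\d t\le\int\lip(f)\,\d\mm.
\end{equation}
\begin{theorem}\label{thm:CD}
Every \(\CD(\kappa,\infty)\) space has the decomposition property.
\end{theorem}
\begin{proof}
Let \(K\) be a dust set. Fix a ball \(B\supset K^1\) with \(\mm(B)>0\), and a number \(D>\diam(B)\). Given \(A\subset B\) with \(\mm(A)>0\), apply \eqref{eq:CD} to the normalised restrictions of \(\mm\) to \(A\) and \(B\). For \(t>0\) the measure \(\mu_t\) is concentrated on \(A^{tD}\), so \(\Ent(\mu_t)\ge-\log\mm(A^{tD})\) by Jensen's inequality. Therefore
\[
\log\frac{\mm(A^{tD})}{\mm(A)}\ge t\Big(\log\frac{\mm(B)}{\mm(A)}-\frac{|\kappa|D^2}2\Big).
\]
It follows that \(\mathcal M(A)\ge\Phi(\mm(A))\), where
\[
\Phi(v)\coloneqq\frac vD\Big(\log\frac{\mm(B)}v-\frac{|\kappa|D^2}2\Big),\qquad\Phi(0)\coloneqq0.
\]
If \(F\subset K\) has finite perimeter, then by \eqref{eq:cutoff} it has an optimal sequence \((f_n)\) of Lipschitz functions vanishing outside \(B\). Since \(\Phi\) is continuous on \([0,\mm(B)]\), inequality \eqref{eq:mink} gives
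\[
\P(F)\ge\lim_n\int_0^1\Phi\big(\mm(\{f_n\ge t\})\big)\,\d t=\Phi(\mm(F)).
\]
Summing over the sets \(K_i\) of Lemma \ref{lem:pieces}, we get \(\P(K)\ge\mm(K)\,\Phi(\eps)/\eps\) for every \(\eps>0\). As \(\Phi(\eps)/\eps\to\infty\) when \(\eps\searrow0\), this forces \(\mm(K)=0\). We conclude by Theorem \ref{thm:main}.
\end{proof}

\section{The Poincar\'e inequality alone is not sufficient}\label{s:negative}
Both of our counterexamples are products of an infinite-dimensional space with a square, one side of which carries a Cantor set of positive mass. All products below have the supremum distance, and \(C\) denotes a constant that may change from line to line.

\subsection{A general construction}
We shall use a simple tensorisation inequality. On a finite product of probability spaces, let \(\mathbb E_k\) denote averaging in the \(k\)-th variable and \(\mathbb E\) the full average. Since the \(\mathbb E_k\) are commuting contractions of \(L^1\), telescoping gives
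\begin{equation}\label{eq:tensor}
\|u-\mathbb Eu\|_{L^1}\le\sum_k\|u-\mathbb E_ku\|_{L^1}.
\end{equation}
We also need the dimension-free Cheeger inequality for log-concave measures \cite{KLS,Bob}, in the following form. There is an absolute constant \(C_0\) such that, if \(\gamma\) is a probability measure with log-concave density on a bounded convex set \(A\subset\R^N\) and \(u\) is Lipschitz, then
\begin{equation}\label{eq:KLS}
\int|u-u_A|\,\d\gamma\le C_0\,\diam(A)\int|\nabla u|\,\d\gamma.
\end{equation}
\begin{lemma}\label{lem:box}
Let \(A=\prod_kA_k\), where the sets \(A_k\subset\R^{N_k}\) are bounded and convex, have non-empty interior, and satisfy \(\diam(A_k)\to0\). Let \(\gamma\) be a product of probability measures with positive continuous log-concave densities on the sets \(A_k\). Then
\[
\int|u-u_A|\,\d\gamma\le C_0\,\diam(A)\int g\,\d\gamma
\]
for every Lipschitz function \(u\) on \(A\) and every upper gradient \(g\) of \(u\).
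\end{lemma}
\begin{proof}
We may assume that \(g\) is integrable. Freeze the variables of index \(k>n\). On almost every resulting slice, \(g\) is integrable. There, the upper gradient inequality along segments and Fubini's theorem give \(|\partial_vu|\le g\) a.e., for all \(v\) in a countable dense subset of \(\{\max_{k\le n}|v_k|\le1\}\). Hence \(\sum_{k\le n}|\nabla_ku|\le g\) a.e. By \eqref{eq:tensor} and \eqref{eq:KLS}, the asserted inequality holds on the slice. The mean of \(u\) on a slice differs from \(u_A\) by at most \({\rm Lip}(u)\sup_{k>n}\diam(A_k)\). Integrate over the frozen variables and let \(n\to\infty\).
\end{proof}
Fix a compact, totally disconnected set \(S\subset[0,1]\) with \(\mathcal L^1(S)>0\). Let \(\sigma\) be the length measure on \(S\times\{0\}\subset[0,1]^2\).
\begin{proposition}\label{prop:construction}
Let \(\Y\) be a compact geodesic space with \(\diam(\Y)\le1\), let \(\mu,\nu\) be finite measures on \(\Y\) with full support, and let \(\lambda\ge1\). Suppose that \((\Y,\nu)\) satisfies the strong \((1,1)\)-Poincar\'e inequality, and that
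\begin{equation}\label{eq:hyp}
\int_{B_r(y)}|u|\,\d\mu\le Cr\Big(\int_{B_{\lambda r}(y)}g\,\d\mu+\int_{B_{\lambda r}(y)}|u|\,\d\nu\Big)
\end{equation}
for every ball, every Lipschitz function \(u\) and every upper gradient \(g\) of \(u\). Then the compact geodesic space
\[
\X\coloneqq\Y\times[0,1]^2,\qquad\mm\coloneqq\nu\otimes\mathcal L^2+\mu\otimes\sigma
\]
satisfies the weak \((1,1)\)-Poincar\'e inequality with dilation \(\lambda\), but does not have the decomposition property.
\end{proposition}
\begin{proof}
\textsc{A dust set.} The compact set \(K\coloneqq\Y\times S\times\{0\}\) has positive measure, and its connected components \(\Y\times\{(s,0)\}\) are negligible. The functions \(f_j\coloneqq(2-j\,\dist(\cdot,K))^+\wedge1\) converge to \(\1_K\). Their local Lipschitz constants are at most \(j\), and vanish on \(K\) and outside \(\Y\times[0,1]\times[0,2/j]\). Thus \(\P(K)\le2\nu(\Y)\). By Theorem \ref{thm:main}, the decomposition property fails.

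\textsc{Poincar\'e inequality.} Let \(f\) be Lipschitz on \(\X\) with upper gradient \(g\). Since \(\diam(\X)\le1\), it suffices to consider balls \(B_r(x)=B_r(y)\times I\times J\) with \(r\le2\). The intervals \(I,J\) then have lengths between \(r/2\) and \(2r\). Put \(W\coloneqq B_{\lambda r}(y)\times I\times J\subset B_{\lambda r}(x)\), and let \(c\) be the mean of \(f\) on \(W\) with respect to \(\nu\otimes\mathcal L^2\). By \eqref{eq:tensor} and the Poincar\'e inequality in each of the three factors,
\begin{equation}\label{eq:bulk}
\int_W|f-c|\,\d(\nu\otimes\mathcal L^2)\le Cr\int_Wg\,\d(\nu\otimes\mathcal L^2).
\end{equation}
If \(0\notin J\), then \(\mu\otimes\sigma\) does not charge \(B_r(x)\). If \(0\in J\), then
\[
|f(z,s,0)-c|\le\frac1{|J|}\int_J|f(z,s,t)-c|\,\d t+\int_Jg(z,s,t)\,\d t,
\]
and so \eqref{eq:bulk} yields
\[
\int_I\int_{B_{\lambda r}(y)}|f(z,s,0)-c|\,\d\nu(z)\,\d s\le C\int_Wg\,\d(\nu\otimes\mathcal L^2).
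\]
Apply \eqref{eq:hyp} to \(u=f(\cdot,s,0)-c\) and integrate over \(s\in S\cap I\). This gives
\[
\int_{B_r(x)}|f-c|\,\d(\mu\otimes\sigma)\le Cr\int_{B_{\lambda r}(x)}g\,\d\mm.
\]
In both cases, adding \eqref{eq:bulk} we obtain \(\int_{B_r(x)}|f-c|\,\d\mm\le Cr\int_{B_{\lambda r}(x)}g\,\d\mm\). Replacing \(c\) by \(f_{B_r(x)}\) costs at most a factor \(2\).
\end{proof}

\subsection{Optimality of the volume bound}
\begin{theorem}\label{thm:torus}
For every \(\lambda>1\) there is a compact geodesic metric measure space without the decomposition property that satisfies the weak \((1,1)\)-Poincar\'e inequality with dilation \(\lambda\), and in which
\[
\lim_{r\searrow0}\frac{\log\big(1/\mm(B_r(x))\big)}{\log^2(1/r)}=\frac1{2\log\lambda}\quad\text{for every }x.
\]
\end{theorem}
\begin{proof}
Let \(\Y\coloneqq\prod_{k\ge0}\R/\lambda^{-k}\mathbb Z\), and let \(\mu=\nu\) be its Haar probability measure. Put \(c_k\coloneqq\min\{r,\lambda^{-k}/2\}\). The map \(z\mapsto y+z\) from \(\prod_k(-c_k,c_k)\) to \(B_r(y)\) is \(1\)-Lipschitz and preserves the normalised measures. So Lemma \ref{lem:box} gives the strong Poincar\'e inequality on \(\Y\). Moreover,
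\begin{equation}\label{eq:volume}
\mu(B_r(y))=\prod_{k\ge0}\min\{1,2r\lambda^k\}\le2r\,\mu(B_{\lambda r}(y)).
\end{equation}
If \(a\) is the mean of \(u\) on \(B_{\lambda r}(y)\), then
\[
\int_{B_r(y)}|u|\,\d\mu\le\int_{B_{\lambda r}(y)}|u-a|\,\d\mu+|a|\,\mu(B_r(y))\le Cr\int_{B_{\lambda r}(y)}g\,\d\mu+2r\int_{B_{\lambda r}(y)}|u|\,\d\mu.
\]
This is \eqref{eq:hyp}, so Proposition \ref{prop:construction} applies. Finally, with \(L\coloneqq\log(1/r)\), the product in \eqref{eq:volume} gives
\[
\log\frac1{\mu(B_r(y))}=\sum_{k\ge0}(L-\log2-k\log\lambda)^+=\frac{L^2}{2\log\lambda}+O(L).
\]
For \(r\le1\) and \(x=(y,s,t)\) we have \(r^2\mu(B_r(y))\le\mm(B_r(x))\le2\mu(B_r(y))\), and the limit follows.
\end{proof}

\subsection{The strong Poincar\'e inequality}
To reach \(\lambda=1\), we need sets of very small measure that occupy half of every ball of a given size. Let \(D_N\) be the closed unit ball of \(\R^N\). Let \(\gamma_N\) be the probability measure on \(D_N\) with density proportional to \(e^{-N|y|^2/2}\), and put \(G_N\coloneqq\{y\in D_N\,|\,|y|^2\le0.99\}\).
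\begin{lemma}\label{lem:gauss}
The following properties hold:
\begin{itemize}
\item[\(\rm i)\)] For every \(a>0\), we have \(\int e^{a(1-|y|^2)}\,\d\gamma_N\to1\) as \(N\to\infty\).
\item[\(\rm ii)\)] For all \(N\), \(x\in D_N\) and \(\rho\in[\frac14,\frac12]\), we have \(\gamma_N(B_\rho(x)\cap G_N)\ge\frac12\gamma_N(B_\rho(x))\).
\end{itemize}
\end{lemma}
\begin{proof}
i) The measure \(\gamma_N\) is the law of a centred Gaussian vector with covariance \(N^{-1}{\rm Id}\), conditioned on \(|y|\le1\). The probability of this event tends to \(1/2\) by the central limit theorem, and \(|y|^2\to1\) in probability. As the integrand lies in \([1,e^a]\), the claim follows.

ii) Put \(s\coloneqq1/200\) and \(T(y)\coloneqq y-s(y+x/2)\). Let \(y\in(B_\rho(x)\cap D_N)\setminus G_N\), and write \(v\coloneqq y+x/2\), \(w\coloneqq y-x\). Then \(|v|^2\le9/4\) and
\[
2\,w\cdot v=\tfrac32(|y|^2-|x|^2)+\tfrac12|w|^2\ge-\tfrac3{200}+\tfrac12|w|^2.
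\]
Since \(|w|<\rho\) and \(\rho^2/2\ge\frac{25}{800}\), we deduce
\[
|T(y)-x|^2=|w-sv|^2\le\big(1-\tfrac s2\big)|w|^2+\tfrac{21}{800}s<\rho^2.
\]
Next, \(2\,x\cdot y=|x|^2+|y|^2-|w|^2\ge0.74\), so that \(2\,y\cdot v=2|y|^2+x\cdot y\ge2.35\). Hence
\[
|T(y)|^2\le|y|^2-2.35s+\tfrac94s^2\le|y|^2-2.3s<0.99.
\]
Thus the injective affine map \(T\) sends \((B_\rho(x)\cap D_N)\setminus G_N\) into \(B_\rho(x)\cap G_N\). On this set it multiplies the density by at least \(e^{1.15sN}\), while its Jacobian is \((1-s)^N\ge e^{-1.01sN}\). Therefore \(\gamma_N(B_\rho(x)\cap G_N)\ge\gamma_N(B_\rho(x)\setminus G_N)\).
\end{proof}
\begin{theorem}\label{thm:gauss}
There is a compact geodesic metric measure space, whose measure has full support, that satisfies the strong \((1,1)\)-Poincar\'e inequality and does not have the decomposition property.
\end{theorem}
\begin{proof}
For \(k\ge1\) let \(a_k\coloneqq100k\log2\). By item i) of Lemma \ref{lem:gauss}, there is \(N_k\) such that \(\int e^{a_k(1-|y|^2)}\,\d\gamma_{N_k}\le1+2^{-k}\). Let \(\Y\coloneqq\prod_k2^{-k}D_{N_k}\), and let \(\mu\) be the product of the correspondingly rescaled measures \(\gamma_{N_k}\). Define
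\[
\omega(y)\coloneqq\prod_k\exp\big(a_k(1-4^k|y_k|^2)\big),\qquad\nu\coloneqq\omega\mu.
\]
Every factor of \(\omega\) is at least \(1\). By monotone convergence, \(\nu\) is finite and is a constant multiple of a product of log-concave probability measures. Balls of \(\Y\) are products of convex sets, so both \(\mu\) and \(\nu\) satisfy the strong Poincar\'e inequality by Lemma \ref{lem:box}.

For a ball \(B=B_r(y)\), let \(G\coloneqq B\cap\{\omega\ge1/(4r)\}\). We claim that \(\mu(G)\ge\mu(B)/2\). If \(r>1/4\), then \(G=B\). Otherwise, choose \(k\ge1\) with \(2^kr\in(\frac14,\frac12]\). At any point \(z\) with \(2^kz_k\in G_{N_k}\) we have \(\omega(z)\ge2^k>1/(4r)\), so the claim follows from item ii) of Lemma \ref{lem:gauss}.

If \(a\) is the \(\mu\)-mean of \(u\) on \(B\), then
\[
|a|\,\mu(B)\le2|a|\,\mu(G)\le2\int_B|u-a|\,\d\mu+2\int_G|u|\,\d\mu.
\]
Consequently,
\[
\int_B|u|\,\d\mu\le3\int_B|u-a|\,\d\mu+8r\int_B|u|\,\d\nu\le Cr\int_Bg\,\d\mu+8r\int_B|u|\,\d\nu.
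\]
This is \eqref{eq:hyp} with \(\lambda=1\), and Proposition \ref{prop:construction} concludes the proof.
\end{proof}

\section{Extreme points in the space of BV functions}\label{s:extreme}
We return to an arbitrary metric measure space. For a Borel set \(\Omega\subset\X\), consider the convex set
\[
\mathcal K(\X;\Omega)\coloneqq\big\{f\in\BV(\X)\;\big|\;f=0\ \mm\text{-a.e.\ on }\Omega^c,\ |Df|(\X)\le1\big\}.
\]
For compact \(\Omega\), this is the set studied in \cite[Section 3]{BPR}. To shorten formulas, we write \(\|f\|\coloneqq|Df|(\X)\). We shall use the following consequence of \eqref{eq:coarea}: if \(h\) is a truncation of \(f\) from above, from below, or both, plus a constant, then
\begin{equation}\label{eq:trunc}
\|f\|=\|h\|+\|f-h\|.
\end{equation}
\begin{theorem}[Characterisation of extreme points]\label{thm:extreme}
Suppose that \(\mathcal K(\X;\Omega)\ne\{0\}\). Then its extreme points are exactly the functions \(\pm\1_E/\P(E)\), where \(E\subset\Omega\) satisfies \(\mm(E)<\infty\), \(0<\P(E)<\infty\) and the following conditions:
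\begin{itemize}
\item[\(\rm i)\)] \(E\) is indecomposable.
\item[\(\rm ii)\)] Every \(G\in\Xi(E^c)\) with \(G\subset\Omega\) and \(\mm(G)<\infty\) is negligible.
\end{itemize}
\end{theorem}
\begin{proof}
\textsc{Necessity.} Let \(f\) be extreme. By symmetry and scaling, \(f\neq0\) and \(\|f\|=1\). Suppose that \(f=g+h\), where \(g,h\in\BV(\X)\) vanish outside \(\Omega\) and \(a\coloneqq\|g\|\), \(b\coloneqq\|h\|\) satisfy \(a+b=1\). Then
\[
\|f\pm(bg-ah)\|\le(1\pm b)a+(1\mp a)b=1.
\]
Extremality gives \(bg=ah\), that is, \(g=af\).

By \eqref{eq:trunc}, we can take \(g=f^+\). Hence \(f\) has constant sign, say \(f\ge0\). We can also take \(g=f\wedge t\), where \(t>0\) and \(\mm(\{f>t\})>0\). Then \(\min\{1,t/f\}\) is a.e.\ equal to a constant less than \(1\) on \(E\coloneqq\{f>0\}\). So \(f\) is constant on \(E\), which means that \(f=\1_E/\P(E)\).

If \(F\in\Xi(E)\), the splitting \(\1_E=\1_F+\1_{E\setminus F}\) shows that \(\1_F\) is a multiple of \(\1_E\). This proves i). If \(G\) is as in ii), then \(\1_E=\1_{E\cup G}-\1_G\) and
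\[
\P(E\cup G)+\P(G)=\P(E^c\setminus G)+\P(G)=\P(E).
\]
Thus \(\1_G\) is a multiple of \(\1_E\), and \(\mm(G)=0\).

\textsc{Sufficiency.} Let \(E\) be as in the statement. Suppose that \(2\cdot\1_E=u+v\), where \(u,v\in\BV(\X)\) vanish outside \(\Omega\) and \(\|u\|,\|v\|\le\P(E)\). We must show that \(u=v\). Fix an integer \(k\ge0\) and put \(h\coloneqq(u-k)^+\wedge1\). By \eqref{eq:trunc},
\[
\|h\|+\|2\cdot\1_E-h\|\le\|h\|+\|u-h\|+\|v\|\le2\,\P(E).
\]
Let \(F_t\coloneqq\{u>k+t\}\). For a.e.\ \(t\in(0,1)\), the superlevel sets of \(2\cdot\1_E-h\) at the levels \(2-t\), \(t\) and \(-t\) are, up to null sets, \(E\setminus F_t\), \(E\) and \((F_t\setminus E)^c\), respectively. So \eqref{eq:coarea} turns the last inequality into
\[
\int_0^1\big(\P(F_t)+\P(E\setminus F_t)+\P(F_t\setminus E)\big)\,\d t\le\P(E).
\]
On the other hand, subadditivity gives, for every set \(F\),
\begin{align*}
\P(E)&\le\P(E\cap F)+\P(E\setminus F)\le\P(F)+\P(F\setminus E)+\P(E\setminus F),\\
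\P(E^c)&\le\P(F\setminus E)+\P(E^c\setminus F)\le\P(F\setminus E)+\P(F)+\P(E\setminus F).
\end{align*}
Hence, for a.e.\ \(\tau>0\), all these inequalities are equalities for \(F=\{u>\tau\}\). That is, \(E\cap F\in\Xi(E)\) and \(F\setminus E\in\Xi(E^c)\). Since \(F\) has finite measure and is essentially contained in \(\Omega\), conditions i) and ii) imply that \(F\) is equivalent to \(\emptyset\) or to \(E\).

It follows that \(u^+\) is a multiple of \(\1_E\), and likewise so is \(v^+\). Outside \(E\) we have \(u,v\le0\) and \(u+v=0\), so \(u=v=0\) there. On \(E\), one of \(u,v\) is a positive constant and \(u+v=2\), so both are constant. Thus \(u=c\,\1_E\) and \(v=(2-c)\1_E\), with \(|c|\le1\) and \(|2-c|\le1\). We conclude that \(c=1\).
\end{proof}
\begin{remark}{\rm
If the space has the decomposition property, then every element of \(\Xi(E^c)\) is, up to a null set, a union of essential connected components of \(E^c\). Condition ii) then says that no such component of finite measure is essentially contained in \(\Omega\). In the terminology of \cite{ACMM,BPR}, the set \(E\) has no hole inside \(\Omega\).
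\fr}\end{remark}

\begin{thebibliography}{99}
\bibitem{ACMM} L.~Ambrosio, V.~Caselles, S.~Masnou and J.-M.~Morel, \emph{Connected components of sets of finite perimeter and applications to image processing}, J. Eur. Math. Soc. 3 (2001), 39--92.
\bibitem{ADM} L.~Ambrosio and S.~Di Marino, \emph{Equivalent definitions of BV space and of total variation on metric measure spaces}, J. Funct. Anal. 266 (2014), 4150--4188.
\bibitem{ADG} L.~Ambrosio, S.~Di Marino and N.~Gigli, \emph{Perimeter as relaxed Minkowski content in metric measure spaces}, Nonlinear Anal. 153 (2017), 78--88; arXiv:1603.08412.
\bibitem{Bach} F.~Bach, \emph{Learning with submodular functions: a convex optimization perspective}, Found. Trends Mach. Learn. 6 (2013), 145--373.
\bibitem{Bob} S.~G.~Bobkov, \emph{Isoperimetric and analytic inequalities for log-concave probability measures}, Ann. Probab. 27 (1999), 1903--1921.
\bibitem{BLP1} P.~Bonicatto, P.~Lahti and E.~Pasqualetto, \emph{A topological characterization of indecomposable sets of finite perimeter}, arXiv:2512.18319.
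\bibitem{BLP2} P.~Bonicatto, P.~Lahti and E.~Pasqualetto, \emph{Decomposition of functions of bounded variation in Ahlfors-regular PI spaces}, arXiv:2610.14779.
\bibitem{BPR} P.~Bonicatto, E.~Pasqualetto and T.~Rajala, \emph{Indecomposable sets of finite perimeter in doubling metric measure spaces}, Calc. Var. Partial Differential Equations 59 (2020), Paper No. 63; arXiv:1907.10869.
\bibitem{Cun} W.~H.~Cunningham, \emph{Decomposition of submodular functions}, Combinatorica 3 (1983), 53--68.
\bibitem{DiM} S.~Di Marino, \emph{Recent advances on BV and Sobolev spaces in metric measure spaces}, PhD thesis, Scuola Normale Superiore, Pisa, 2014.
\bibitem{Fle} W.~H.~Fleming, \emph{Functions whose partial derivatives are measures}, Illinois J. Math. 4 (1960), 452--478.
\bibitem{KLS} R.~Kannan, L.~Lov\'asz and M.~Simonovits, \emph{Isoperimetric problems for convex bodies and a localization lemma}, Discrete Comput. Geom. 13 (1995), 541--559.
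\bibitem{Kir} B.~Kirchheim, \emph{Lipschitz minimizers of the 3-well problem having gradients of bounded variation}, preprint, MPI MiS Leipzig, 1998.
\bibitem{LahF} P.~Lahti, \emph{A new Federer-type characterization of sets of finite perimeter}, Arch. Ration. Mech. Anal. 236 (2020), 801--838; arXiv:1906.03125.
\bibitem{Lah} P.~Lahti, \emph{A note on indecomposable sets of finite perimeter}, Adv. Calc. Var. 16 (2023); arXiv:2103.14459.
\bibitem{LV} J.~Lott and C.~Villani, \emph{Ricci curvature for metric-measure spaces via optimal transport}, Ann. of Math. 169 (2009), 903--991.
\bibitem{Mir} M.~Miranda Jr., \emph{Functions of bounded variation on ``good'' metric spaces}, J. Math. Pures Appl. 82 (2003), 975--1004.
\bibitem{Pre} D.~Preiss, \emph{Gaussian measures and the density theorem}, Comment. Math. Univ. Carolin. 22 (1981), 181--193.
\bibitem{PRT} D.~Preiss, E.~Riss and J.~Ti\v{s}er, \emph{A set of positive Gaussian measure with uniformly zero density everywhere}, J. Eur. Math. Soc. 23 (2021), 2439--2466.
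\bibitem{Stu} K.-T.~Sturm, \emph{On the geometry of metric measure spaces. I}, Acta Math. 196 (2006), 65--131.
\end{thebibliography}
\end{document}
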